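# A short proof of Bayart's compactness criterion for composition operators on Dirichlet series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayart proved that a composition operator of positive characteristic is compact on the Hardy space $\mathcal H^2$ of Dirichlet series if its Nevanlinna counting function is $o(\operatorname{Re}w)$. We prove this by a single change of variables between two half-strips, without vertical limit functions or estimates for restricted counting functions. The proof gives a stronger statement: $C_\varphi^*C_\varphi$ is dominated by an explicit diagonal operator, with sharp constant.

## 1. Introduction

Write $\mathbb C_\delta=\{s:\operatorname{Re}s>\delta\}$. Let $\mathcal H^2$ be the Hilbert space of Dirichlet series $f(s)=\sum_{n\ge1}a_nn^{-s}$ with $\|f\|^2=\sum|a_n|^2<\infty$. The class $\mathcal G_{\ge1}$ consists of the maps
$$\varphi(s)=cs+\psi(s),$$
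where $c\ge1$ is an integer, $\psi$ is a Dirichlet series converging uniformly in $\mathbb C_\delta$ for every $\delta>0$, and $\operatorname{Re}\psi\ge0$ on $\mathbb C_0$. In particular, $\varphi$ maps $\mathbb C_0$ into itself, and $\psi$ is bounded on each $\mathbb C_\delta$ with $\delta>0$.

Gordon and Hedenmalm [8] showed that $C_\varphi f=f\circ\varphi$ is a bounded operator on $\mathcal H^2$ for every such $\varphi$. The Nevanlinna counting function of $\varphi$ is
$$\mathcal N_\varphi(w)=\sum_{s\in\mathbb C_0,\ \varphi(s)=w}\operatorname{Re}s,\qquad w\in\mathbb C_0 .$$
Everything below holds whether or not solutions are counted with multiplicity.

**Theorem 1** (Bayart [3, Theorem 1.1]). *Let $\varphi\in\mathcal G_{\ge1}$. If $\mathcal N_\varphi(w)=o(\operatorname{Re}w)$ as $\operatorname{Re}w\to0$, then $C_\varphi$ is compact on $\mathcal H^2$.*

### Previous work

Theorem 1 is an analogue of the sufficiency part of Shapiro's theorem for the disc [10]. Bayart first proved it under the extra assumption that $\operatorname{Im}\psi$ is bounded on $\mathbb C_0$ [2, Theorem 2]. Bayart, Queffélec and Seip [4] treated $\mathcal H^p$ under the same assumption. Brevig and Perfekt [7] showed that the condition is necessary and sufficient when $\psi$ is supported on a single prime. Other necessary conditions are due to Bailleul [1] and Kouroupis [9].

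The only proof of the full theorem that I know is the one in [3]. It averages over the vertical limits $\varphi_\chi$, $\chi\in\mathbb T^\infty$, using a Littlewood–Paley formula on the infinite polytorus. It then needs two estimates:

- a result of [2] transferring the hypothesis from $\varphi$ to all the $\varphi_\chi$, uniformly in $\chi$;
- a decay estimate in $\operatorname{Im}w$ for a restricted counting function of $\varphi_\chi$, which rests on the boundary regularity of a conformal map onto a half-strip.

These are combined into a third estimate, which is applied to weakly null sequences.

### What is new

The proof given here needs neither the polytorus nor any of these estimates. It also gives an inequality valid for every symbol. Put
$$\rho(u)=\sup_{0<\operatorname{Re}w\le u}\frac{c\,\mathcal N_\varphi(w)}{\operatorname{Re}w},\qquad u>0 .$$
This function is nondecreasing, and $0\le\rho\le1$ by Lemma 3 below. The hypothesis of Theorem 1 says exactly that $\rho(0+)=0$.

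**Theorem 2.** *Let $\varphi\in\mathcal G_{\ge1}$. Set $\lambda_1=1$ and*
$$\lambda_n=\int_0^\infty\rho\Big(\frac{x}{2\log n}\Big)\,xe^{-x}\,dx\qquad(n\ge2).$$
*Then, for every $f=\sum a_nn^{-s}\in\mathcal H^2$,*
$$\|C_\varphi f\|^2\le\sum_{n\ge1}\lambda_n|a_n|^2. \tag{1}$$

The idea is that $\psi$, although possibly unbounded on $\mathbb C_0$, is bounded on $\mathbb C_\delta$. So $\varphi$ maps a half-strip of height $2T$ in $\mathbb C_\delta$ into a half-strip of height $2cT+O_\delta(1)$. The error term disappears if we average and let $T\to\infty$ *before* letting $\delta\to0$.

Changing variables in an area integral of $|(f\circ\varphi)'|^2$ is Shapiro's method [10]. Computing the norm with limits in this order comes from Brevig and Perfekt [6, Lemma 2.2]. It is used in [6], and in the Bergman space part of [3], for symbols with $c=0$. The new step is the comparison of the two half-strips when $c\ge1$.

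## 2. Standard tools

Besides the boundedness of $C_\varphi$, we quote two classical facts.

**Bohr's theorem** [5]. If a Dirichlet series converges in some half-plane and its sum extends to a bounded holomorphic function on $\mathbb C_0$, then the series converges uniformly in $\mathbb C_\delta$ for every $\delta>0$.

**Change of variables.** If $\varphi$ is holomorphic and nonconstant on a domain $S$, and $H\ge0$ is a Borel function on $S$, then
$$\int_S H\,|\varphi'|^2\,dA=\int_{\varphi(S)}\ \sum_{s\in S,\ \varphi(s)=w}H(s)\ dA(w),$$
where $dA$ is area measure.

We also use the usual mean value formula. Let $h=\sum h_nn^{-s}$ converge uniformly in $\mathbb C_\delta$ for every $\delta>0$, and put
$$M_T(h,\sigma)=\frac1{2T}\int_{-T}^T|h'(\sigma+it)|^2\,dt,\qquad\sigma>0 .$$
Then
$$M(h,\sigma):=\lim_{T\to\infty}M_T(h,\sigma)=\sum_{n\ge2}|h_n|^2(\log n)^2\,n^{-2\sigma}. \tag{2}$$
For finite sums this holds because $(m/n)^{it}$ has mean zero when $m\ne n$. The general case follows because, by Cauchy's estimates, the differentiated series converges uniformly on the line $\operatorname{Re}s=\sigma$.

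Finally, we need Littlewood's inequality for the half-plane. It appears in [2, Proposition 3], and we include a proof.

**Lemma 3.** *If $\varphi\in\mathcal G_{\ge1}$, then $c\,\mathcal N_\varphi(w)\le\operatorname{Re}w$ for all $w\in\mathbb C_0$.*

*Proof.* For $a\in\mathbb C_0$, the Möbius map
$$B_a(s)=\frac{s-a}{s+\bar a}=1-\frac{2\operatorname{Re}a}{s+\bar a}$$
sends $\mathbb C_0$ onto the unit disc and $a$ to $0$. Let $s_1,\dots,s_m$ be finitely many solutions of $\varphi(s)=w$, each repeated at most according to its multiplicity. Applying the Schwarz lemma $m$ times gives $|B_w\circ\varphi|\le|B_{s_1}\cdots B_{s_m}|$ on $\mathbb C_0$. Evaluate this at real $x\to+\infty$. Since $\varphi(x)=cx+O(1)$,
$$1-\frac{2\operatorname{Re}w}{cx}\le1-\frac2x\sum_{j=1}^m\operatorname{Re}s_j+O(x^{-2}).$$
Hence $\sum_j\operatorname{Re}s_j\le(\operatorname{Re}w)/c$. ∎

## 3. The proof

*Proof of Theorem 2.* Both sides of (1) are continuous in $f$, so we may assume that $f$ is a Dirichlet polynomial. Write $g=f\circ\varphi=\sum b_nn^{-s}$. Letting $s\to+\infty$ shows that $b_1=a_1$. The function $g$ is bounded and holomorphic on $\mathbb C_0$, so by Bohr's theorem (2) applies to $g$ as well as to $f$.

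Fix $\delta>0$ and let $K=\sup_{\mathbb C_\delta}|\psi|<\infty$. For $T>0$ put $R=cT+K$. Then $\varphi$ maps
$$S=\{\sigma+it:\ \sigma>\delta,\ |t|<T\}\quad\text{into}\quad S'=\{u+iv:\ u>0,\ |v|<R\}.$$
Since $g'=(f'\circ\varphi)\,\varphi'$, the change of variables $w=u+iv=\varphi(s)$ gives
$$\int_S|g'(s)|^2\,\sigma\,dA(s)\le\int_{S'}|f'(w)|^2\,\mathcal N_\varphi(w)\,dA(w)\le\frac1c\int_{S'}|f'(w)|^2\,u\rho(u)\,dA(w).$$
Dividing by $2T$, we get
$$\int_\delta^\infty M_T(g,\sigma)\,\sigma\,d\sigma\le\frac{R}{cT}\int_0^\infty M_R(f,u)\,u\rho(u)\,du .$$

Let $T\to\infty$, so that $R\to\infty$ and $R/(cT)\to1$. On the left use Fatou's lemma. On the right use dominated convergence, which applies because $\rho\le1$ and $M_R(f,u)\le\big(\sum|a_n|\log n\big)^2\,4^{-u}$. We obtain
$$\int_\delta^\infty M(g,\sigma)\,\sigma\,d\sigma\le\int_0^\infty M(f,u)\,u\rho(u)\,du .$$

The right side does not depend on $\delta$, so we may let $\delta\to0$. Now insert (2) and integrate the nonnegative series term by term. For $n\ge2$, the substitution $x=2u\log n$ gives
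$$(\log n)^2\int_0^\infty n^{-2u}\,u\,du=\frac14,\qquad(\log n)^2\int_0^\infty n^{-2u}\,u\rho(u)\,du=\frac{\lambda_n}4. \tag{3}$$
Therefore $\sum_{n\ge2}|b_n|^2\le\sum_{n\ge2}\lambda_n|a_n|^2$. Adding $|b_1|^2=|a_1|^2$ proves (1). ∎

*Proof of Theorem 1.* The sequence $(\lambda_n)$ is nonincreasing, and by dominated convergence it tends to $\rho(0+)$. Let $P_n$ be the orthogonal projection onto the span of $\{k^{-s}:k<n\}$. Applying (1) to $f-P_nf$ gives
$$\|C_\varphi-C_\varphi P_n\|^2\le\lambda_n. \tag{4}$$
If $\rho(0+)=0$, then $C_\varphi$ is a norm limit of finite-rank operators, and hence compact. ∎

## 4. Consequences and sharpness

Inequality (1) retains the contractivity $\|C_\varphi\|\le1$ proved in [8], which, as noted in [3], is lost in the approach through restricted counting functions.

It also bounds the essential norm $\|C_\varphi\|_e$, which is the distance from $C_\varphi$ to the compact operators, and the approximation numbers $\alpha_n(C_\varphi)$, which are its distances to the operators of rank less than $n$. For earlier essential norm estimates in particular cases, see [1].

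**Corollary 4.** *For every $\varphi\in\mathcal G_{\ge1}$,*
$$\alpha_n(C_\varphi)\le\sqrt{\lambda_n}\qquad\text{and}\qquad\|C_\varphi\|_e^2\le c\,\limsup_{\operatorname{Re}w\to0}\frac{\mathcal N_\varphi(w)}{\operatorname{Re}w}.$$
*If $\mathcal N_\varphi(w)=O\big((\operatorname{Re}w)^{1+\beta}\big)$ as $\operatorname{Re}w\to0$ for some $\beta>0$, then $\alpha_n(C_\varphi)=O\big((\log n)^{-\beta/2}\big)$.*

*Proof.* The first two statements follow from (4) and $\lambda_n\to\rho(0+)$, both of which hold for every $\varphi\in\mathcal G_{\ge1}$. For the last, the hypothesis and $\rho\le1$ give a constant $L$ such that $\rho(u)\le Lu^\beta$ for all $u>0$. Hence $\lambda_n\le L\,\Gamma(2+\beta)\,(2\log n)^{-\beta}$ for $n\ge2$. ∎

**Sharpness.** Take $\varphi(s)=cs+a$ with $a\ge0$. Then $c\,\mathcal N_\varphi(w)=\max(\operatorname{Re}w-a,0)$, so $u\rho(u)=\max(u-a,0)$, and (3) gives $\lambda_n=n^{-2a}$. On the other hand, $C_\varphi$ sends $n^{-s}$ to $n^{-a}(n^c)^{-s}$. Thus (1) is an equality for every $f\in\mathcal H^2$. When $a=0$, the operator is an isometry and both sides of the essential norm estimate equal $1$, so the factor $c$ there cannot be reduced.
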